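# Global, Arbitrarily Fast State Estimation for the Arctic Sea Ice Model with Salinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forecasts of sea ice thickness depend on the temperature inside the ice, which satellites cannot see. Koga and Krstic estimated this temperature from the thickness and the surface temperature, and proved exponential convergence for salinity-free ice. We solve the problem for the original, quasilinear model with salinity, using the same measurements. Our observer is a copy of the plant, corrected once per time window so that it reproduces $N$ thickness samples. From any initial estimate, a window of length $\tau$ contracts the $L_1$ error by a factor of order $\exp(CN-cN^2\tau)$. This gives any exponential rate, as well as convergence in a prescribed time, without peaking or overshoot. The required number of samples is optimal up to a constant factor.

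**Keywords:** Arctic sea ice, State estimation, Moving boundaries, Quasilinear parabolic PDEs, Total positivity

## 1 Introduction

### 1.1 Motivation

Sea ice contains brine, so its heat capacity and conductivity depend on its temperature. With the parameters used in [3], the heat capacity at the bottom of the ice is about nine times that of pure ice. An estimator for sea ice therefore faces a strong nonlinearity in the leading term of the heat equation. Since the interior temperature is initially unknown, the estimator should also converge quickly from a poor first guess.

### 1.2 Literature

The thermodynamic model is due to Maykut and Untersteiner [1], and was refined in [2]. Koga and Krstic [3] designed a backstepping observer for it; see also their tutorial [4]. They prove $L_2$ convergence at any exponential rate when the salinity vanishes and the thickness and its velocity are bounded. They treat the saline model by simulation, and find that faster convergence causes more overshoot. For linear heat equations, backstepping also gives finite-time stabilization [5].

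The closest nonlinear results are those of Belhadjoudja and Morris, for quasilinear diffusion on a fixed interval with insulated ends. Their backstepping observer [6] is proved to converge locally. Their second observer [7] converges globally in $L_1$, but its guaranteed rate remains bounded as the gain increases. For equations with a linear principal part, there are semiglobal observers using sufficiently many spatial sensors [8], and reconstruction methods based on Carleman estimates [9].

We borrow the following ideas. Matching finitely many past outputs is the principle of the Newton observer [10]. The secant form of the error equation is classical, and is also used in [7]. Determinants of diffusion kernels count nonintersecting paths [11], and the same holds for hitting kernels [12]. Zhu [15] recently used such determinants to prove observability for the heat equation with a bounded potential. We compare families of paths by the four functions theorem [13, 14]. Monotonicity of this kind is familiar for Brownian line ensembles [16].

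### 1.3 Contributions

We remove the salinity-free hypothesis from the main theorem of [3]. To our knowledge, this is the first boundary observer for a quasilinear heat equation that is both global and arbitrarily fast. Its transient bound does not grow with the rate, and an estimate that starts on one side of the true profile never crosses it. The snow layer can be included. For zero salinity, we recover the $L_2$ decay of [3] without the uniform bound on the interface velocity. We also prove a matching lower bound on the number of samples.

The observer is not a backstepping design. In each window it solves $N$ scalar equations in $N$ unknowns, and we prove that the solution exists and is unique.

### 1.4 Organization

Section 2 presents the model and the assumptions. Section 3 constructs the observer and proves its convergence. Section 4 proves optimality, and Section 5 lists open questions.

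## 2 Thermodynamic Model of Sea Ice

### 2.1 Model with Salinity

Let $x$ be the depth below the ice surface, $H(t)$ the ice thickness, $T(x,t)$ the temperature in °C, and $S$ the salinity. As in [3], the ice obeys

$$\rho c_{\rm i}(T,S)T_t=k_{\rm i}(T,S)T_{xx}+I_0\kappa_{\rm i}e^{-\kappa_{\rm i}x},\qquad 0<x<H(t),\tag{1}$$

$$T(H(t),t)=T_{\rm m2},\qquad \dot H(t)=\beta(t)T_x(H(t),t)-F_{\rm w}/q,\tag{2}$$

$$c_{\rm i}=c_0+\gamma_1S/T^2,\qquad k_{\rm i}=k_0+\gamma_2S/T.\tag{3}$$

Here $q$ is the latent heat and $\beta$ is the value of $k_{\rm i}/q$ at the bottom. The radiation $I_0$, the ocean heat flux $F_{\rm w}$, the salinity and the material constants are known. A snow cover of thickness $h(t)$ obeys $\rho_{\rm s}c_0T_t=k_{\rm s}T_{xx}$ on $(-h,0)$. At $x=0$ the temperature is continuous and $k_{\rm s}T_x(0^-,t)=k_0T_x(0^+,t)$.

We estimate $T$ on a column $(\ell(t),H(t))$ from the measurements

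$$\mathcal Y_1(t)=H(t),\qquad \mathcal Y_2(t)=T(\ell(t),t).$$

The setting of [3] is $\ell\equiv0$. To include the snow, suppose that $h$ is measured, and stretch the coordinate in the snow by the factor $k_0/k_{\rm s}$. Then $T_x$ is continuous at $0$, $\ell=-k_0h/k_{\rm s}$, and $\mathcal Y_2$ is the snow surface temperature.

### 2.2 Reformulation of the Model

**Assumption 1.** The functions $\ell<H$ are locally Lipschitz on $[0,\infty)$ and take values in a fixed interval of length $L$.

**Assumption 2.** The functions $S(x,t)\ge0$, $S_t$, $I_0$ and $F_{\rm w}$ are bounded. The coefficient $\beta$ is positive and locally Lipschitz.

**Assumption 3.** There are known constants $\delta_1>0$ and $\delta_2\in(0,k_0]$ such that the true temperature satisfies $T\le-\delta_1$ and $k_{\rm i}(T,S)\ge\delta_2$ wherever $S>0$.

Assumption 3 says that (1) stays uniformly parabolic, and it is void when $S\equiv0$. The condition on $S_t$ is void for a profile $S(x)$. For the profile $S(x/H(t))$ of [2], it holds when $\dot H/H$ is bounded.

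An estimate may leave the physical range, so we extend the coefficients. Choose smooth functions $\varsigma_1\le-\delta_1/2$ and $\varsigma_2\ge\delta_2/2$ with bounded derivatives, equal to the identity on $(-\infty,-\delta_1]$ and $[\delta_2,\infty)$ respectively. In the ice, put

$$\bar k=\varsigma_2\big(k_{\rm i}(\varsigma_1(T),S)\big),\qquad m=\frac{\rho c_{\rm i}(\varsigma_1(T),S)}{\bar k},\qquad f=\frac{I_0\kappa_{\rm i}e^{-\kappa_{\rm i}x}}{\bar k}.$$

In the snow, put $m=\rho_{\rm s}c_0k_{\rm s}/k_0^2$ and $f=0$. Then $u=T-T_{\rm m2}$ satisfies

$$m(x,t,u)u_t=u_{xx}+f(x,t,u).\tag{4}$$

With $B=\int_0^um\,du'$ and $g=f+\int_0^um_t\,du'$, this becomes

$$\partial_t[B(x,t,u)]=u_{xx}+g(x,t,u),\qquad 0<m_0\le B_u\le m_1,\qquad |g_u|\le\nu m_0,\tag{5}$$

for some constants $m_0,m_1,\nu$. We write $\Lambda=m_1/m_0$, and $\tau_*=m_1L^2$ for the diffusion time.

To define solutions, put $D=H-\ell$, $\eta=(x-\ell)/D$, $v=DB(x,t,u)$ and $b=(\dot\ell+\eta\dot D)/D$. Let $u_\ell$ and $u_H$ be the prescribed boundary values. A *weak solution* is a function $v\in L^2_tL^2_\eta\cap C_tH^{-1}_\eta$ such that, for all $\phi\in H^2\cap H^1_0(0,1)$,

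$$\frac d{dt}\int_0^1v\phi\,d\eta=\int_0^1\Big(\frac uD\phi''-bv\phi'+Dg\phi\Big)d\eta+\frac{u_\ell\phi'(0)-u_H\phi'(1)}D.\tag{6}$$

When $u_H=0$, a classical solution satisfies (6) for $\phi=\eta$ with the additional term $u_x(H,t)$ on the right. We use this identity to define time integrals of $\beta u_x(H,t)$ for weak solutions. The true temperature is assumed to be a locally bounded weak solution satisfying (2) in integrated form. Classical solutions qualify.

**Lemma 1.** *Let $B,g$ be measurable in $(x,t)$, be $C^1$ in $u$, and satisfy the bounds in (5), with $B(\cdot,0)=0$ and $g(\cdot,0)$ bounded. For bounded initial and boundary data, there is a unique weak solution on each bounded time interval. If the data, the coefficients, and $\ell,H,\dot\ell,\dot H$ converge in measure with uniform bounds, then the solutions converge in $L^2_tL^2_\eta\cap C_tH^{-1}_\eta$. For the model (4), the solution is bounded.*

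*Proof.* Let $v,v'$ solve two such problems. Test their difference with $\phi=(-\partial_{\eta\eta})^{-1}(v-v')$. The bounds in (5) and Young's inequality give

$$\frac d{dt}\|v-v'\|_{H^{-1}}^2+c\|v-v'\|_2^2\le C\|v-v'\|_{H^{-1}}^2+C\mathcal E^2.\tag{7}$$

Here $\mathcal E$ collects the differences of the boundary terms and the $L^2$ norms of the differences of $u/D$, $bv$ and $Dg$ between the two problems, all evaluated at the same function $v$. Gronwall's inequality and dominated convergence give uniqueness and convergence.

The same computation shows that, up to adding a multiple of the identity, the operator in (6) is strongly monotone and Lipschitz from $L^2$ to its dual, with pivot space $H^{-1}$. An evolution equation with such an operator, measurable in time, has a solution in the stated class [17, Section III.4].

For (4), mollify $m,f,\ell,H$ and take smooth compatible data. The resulting uniformly parabolic problems have classical solutions [18, Chapter VI]. The maximum principle bounds them by the supremum of the data plus $t\sup|f|/m_0$. This bound passes to the limit at every time. ∎

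## 3 State Estimation Design

### 3.1 Observer Structure

Fix $\tau>0$ and an integer $N\ge2$. Put $t_n=n\tau$ and $\sigma=\tau/4$. In the window $[t_n,t_{n+1}]$, define pulse intervals and sampling times by

$$P_j=t_n+\Big(\frac{(j-1)\sigma}N,\frac{j\sigma}N\Big)\quad(1\le j\le N),\qquad s_i=t_n+2\sigma+\frac{i\sigma}N\quad(0\le i\le N).$$

Given the estimate $\hat u(\cdot,t_n)$ and a vector $\theta\in\mathbb R^N$, let $\hat u^\theta$ solve (4) on the measured column with

$$\hat u^\theta(\cdot,t_n)=\hat u(\cdot,t_n),\qquad \hat u^\theta(\ell,t)=\mathcal Y_2(t)-T_{\rm m2},\qquad \hat u^\theta(H,t)=\sum_{j=1}^N\theta_j\mathbf 1_{P_j}(t).\tag{8}$$

The differences between the predicted and the measured thickness are

$$\mathcal G_i(\theta)=\mathcal Y_1(s_0)+\int_{s_0}^{s_i}\Big(\beta\hat u^\theta_x(H,t)-\frac{F_{\rm w}}q\Big)dt-\mathcal Y_1(s_i),\qquad 1\le i\le N.\tag{9}$$

The estimate $\hat T=\hat u+T_{\rm m2}$ is defined by

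$$\hat u=\hat u^{0}\ \text{ on }[t_n,t_{n+1}),\qquad \hat u(\cdot,t_{n+1})=\hat u^{\theta}(\cdot,t_{n+1})\ \text{ where }\ \mathcal G(\theta)=0.\tag{10}$$

Thus the observer runs an uncorrected copy during the window, and then replays the window with the pulses that reproduce the samples. It is causal.

Define the errors $\tilde T=\hat T-T$ and $E=B(x,t,\hat u)-B(x,t,u)$. They have the same sign, and $m_0|\tilde T|\le|E|\le m_1|\tilde T|$. Norms are taken over $(\ell(t),H(t))$. Our main result is the following.

**Theorem 1.** *Let Assumptions 1–3 hold, and let the initial estimate be any bounded function. There are constants $C,C_1$, depending only on $\Lambda$, with the following properties.*

*(i) In each window, $\mathcal G$ is a $C^1$ diffeomorphism of $\mathbb R^N$. Hence the observer (8)–(10) is well defined.*

*(ii) The error satisfies $\|E(t_{n+1})\|_1\le R\,\|E(t_n)\|_1$, where*

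$$R=e^{2\nu\tau}\min\Big\{1,\ \exp\Big(CN-\frac{N^2\tau}{4000\,\tau_*}\Big)\Big\}.\tag{11}$$

*(iii) If $\lambda>0$ and*

$$N\ge C_1\Big(\frac{\tau_*}\tau+\sqrt{(\lambda+\nu)\tau_*}\Big),\tag{12}$$

*then, for all $t\ge0$,*

$$\|\tilde T(t)\|_1\le\Lambda e^{\nu\tau}\,e^{-\lambda\max\{t-\tau,\,0\}}\,\|\tilde T(0)\|_1.\tag{13}$$

*(iv) If $\tilde T(\cdot,0)\le0$, then $\tilde T(\cdot,t)\le0$ for all $t$. The same holds with the opposite sign.*

**Corollary 1.** *(a) Given $t_{\rm f}>0$, use consecutive windows of lengths $\tau_n=2^{-n-1}t_{\rm f}$, with $N_n$ satisfying (12) for $\lambda=1/\tau_n$. Then $\|\tilde T(t)\|_1\to0$ as $t\uparrow t_{\rm f}$.*

*(b) Suppose that $S\equiv0$, or that $T$ is a classical solution with $ST_t$ bounded. Under (12), the quantity $\Phi(t)=\|\tilde T(t)\|_2^2$ satisfies $\Phi(t)\le\tilde M\Phi(0)e^{-2\lambda t}$, with $\tilde M$ independent of the initial estimate.*

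**Remark 1.** We use $\mathcal Y_1$ itself as the thickness estimate. Part (b) is therefore the decay estimate of [3, Theorem 1], now with salinity. By (iv), two observers started below and above the true profile enclose it at all times.

**Remark 2.** By (i), the Newton flow $\theta'=-\mathcal G'(\theta)^{-1}\mathcal G(\theta)$ converges from every starting point. If only $|\mathcal G(\theta)|\le\delta$ is achieved, Proposition 1 below gives (ii) with an additional term $K\delta$. This also covers an error in $F_{\rm w}$.

The difference $e=\hat u^\theta-u$ and the corresponding $E$ satisfy the linear system

$$E_t=(aE)_{xx}+VE,\qquad e=aE,\qquad e(\ell,t)=0,\qquad e(H,t)=\sum_j\theta_j\mathbf 1_{P_j}(t),\tag{14}$$

where

$$a=\Big(\int_0^1B_u(x,t,u+\vartheta e)\,d\vartheta\Big)^{-1},\qquad V=a\int_0^1g_u(x,t,u+\vartheta e)\,d\vartheta.\tag{15}$$

These coefficients are unknown and merely measurable. We therefore prove estimates that depend only on their bounds. Until the end of Section 3.3, we measure length in units of $L$ and time in units of $\tau_*$, divide $E$ by $m_1$, and shift the origin. Then

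$$t_n=0,\qquad 0\le\ell<H\le1,\qquad 1\le a\le\Lambda,\qquad |V|\le\nu.\tag{16}$$

### 3.2 Contraction via Nonintersecting Paths

In this subsection $\ell,H$ are smooth, and $a,V$ are smooth with bounded derivatives for all $x\in\mathbb R$.

Let $X$ be the diffusion with generator $a\partial_{xx}$. It is a martingale. On a time interval $[r_0,r_1]$, stop it at the first time $\zeta$ at which it leaves the column, or at $r_1$. Give it the weight $W=\exp\int_{r_0}^\zeta V(X_t,t)\,dt$.

Suppose that the boundary values in (14) vanish on $[r_0,r_1]$. By the Feynman–Kac formula, $E(\cdot,r_1)$ is the weighted density of the surviving paths started with density $E(\cdot,r_0)$. Also, $-e_x(H,t)$ is their weighted rate of exit through the bottom. In particular, signs are preserved and

$$\|E(r_1)\|_1\le e^{\nu(r_1-r_0)}\|E(r_0)\|_1.\tag{17}$$

By Lemma 1, these last two facts also hold for measurable coefficients and Lipschitz boundaries.

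Order the exit points as follows: first the segment $t=r_1$ by increasing $x$, then the curve $x=H(t)$ by decreasing $t$. The next lemma is the Karlin–McGregor formula [11] in the form that we need.

**Lemma 2.** *Let $f_1,\dots,f_k\ge0$ be bounded functions of the exit point, carried by disjoint sets in increasing order. For independent paths started at $x_1<\dots<x_k$,*

$$\det\big[\mathbb E_{x_i}(Wf_j)\big]=\mathbb E\Big[\prod_iW^if_i(X^i_{\zeta_i},\zeta_i);\ \text{no two paths meet}\Big].$$

*Hence the determinant is nonnegative, and it is at most its first diagonal entry times the complementary minor. The formula also holds without boundaries.*

*Proof.* Expand the determinant over permutations. If two paths meet, exchange their futures at the first meeting time, choosing the lexicographically first pair in case of a tie. By the strong Markov property, this involution preserves the law. It also preserves the product of the weights, and it reverses the sign of the permutation. These terms therefore cancel. Paths that do not meet exit in order, so only the identity permutation remains. For the upper bound, drop the requirement that the first path avoid the others. ∎

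Now consider unstopped paths on $[0,\sigma]$. Let $\mu$ be their weighted law, with the starting point distributed by Lebesgue measure. We use the same letter for its powers. The symbols $\wedge$ and $\vee$ denote the componentwise minimum and maximum.

**Lemma 3.** *Let $\mathcal F_1,\dots,\mathcal F_4$ be sets of $k$-tuples of paths. Each is defined by weak inequalities between paths and continuous curves, and by restricting endpoints to closed intervals, which are bounded at $t=0$. Suppose that, at each time, if $z$ is allowed by $\mathcal F_1$ and $z'$ by $\mathcal F_2$, then $z\wedge z'$ is allowed by $\mathcal F_3$ and $z\vee z'$ by $\mathcal F_4$. Then*

$$\mu(\mathcal F_1)\mu(\mathcal F_2)\le\mu(\mathcal F_3)\mu(\mathcal F_4).$$

*Proof.* The four functions theorem [14, Theorem 2.1] states that nonnegative functions on $\mathbb R^d$ with $F_1(z)F_2(z')\le F_3(z\wedge z')F_4(z\vee z')$ satisfy $\int F_1\int F_2\le\int F_3\int F_4$.

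By Lemma 2, the weighted transition density has nonnegative $2\times2$ minors. The density $F$ of the paths at finitely many times is a product of such densities, so $F(z)F(z')\le F(z\wedge z')F(z\vee z')$. Apply the theorem to $F$ times the indicators of the constraints on a dyadic time grid. As the grid is refined, the events decrease to the sets $\mathcal F_i$. ∎

**Lemma 4.** *Let $\xi(t)$ and $r(t)>0$ be Lipschitz, and put*

$$z=\frac{x-\xi}r,\qquad w=1-z^2,\qquad \upsilon=|\dot\xi|+|\dot r|,\qquad \Gamma=\frac{8\Lambda}{r^2}+\upsilon^2.$$

*For $0\le\delta\le(\Lambda+\sup r\upsilon)^{-1}$, the function $\psi=w^2+\delta w$ satisfies $\psi_t+a\psi_{xx}\ge-\Gamma\psi$ in the tube $|z|<1$. An unstopped path started at a point $(x,r_0)$ of the tube stays in it until $r_1$ with probability at least*

$$\tfrac12\,\psi(x,r_0)\exp\Big(-\int_{r_0}^{r_1}\Gamma\,dt\Big).$$

*Proof.* Let $\mathcal L=\partial_t+a\partial_{xx}$. By Young's inequality and $4-8w\ge2-8w^2$,

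$$\mathcal Lw^2\ge-\frac{4|z|w\upsilon}r+\frac{a(8z^2-4w)}{r^2}\ge\frac{a(4-8w)}{r^2}-\upsilon^2w^2\ge\frac2{r^2}-\Gamma w^2.$$

Also $\mathcal Lw\ge-2(r\upsilon+\Lambda)/r^2$. This proves the first claim. Hence $e^{\int\Gamma}\psi(X_t,t)$, stopped at the edge of the tube, is a submartingale. The second claim follows because $\psi\le2$ and $\psi$ vanishes at the edge. ∎

Let $p(x,y)$ be the weighted transition density over a time interval of length $\sigma$, for paths killed on leaving the column. We write $\det_0$ for a determinant with indices $0,\dots,N$, and $\det_1$ for one with indices $1,\dots,N$. The key estimate says that $N$ nonintersecting paths leave very little room for another one, wherever their endpoints lie.

**Lemma 5.** *There is a constant $C=C(\Lambda)$ such that, for all $x_0<\dots<x_N$ and $y_1<\dots<y_N$,*

$$\int_{y_0<y_1}{\det}_0[p(x_i,y_j)]\,dy_0\le\varepsilon\,{\det}_1[p(x_i,y_j)],\qquad \varepsilon=e^{3\nu\sigma}\min\{1,e^{CN-N^2\sigma/960}\}.\tag{18}$$

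*Proof.* The bound with $1$ in the minimum follows from Lemma 2. For the other bound, take the time interval to be $[0,\sigma]$. Choose small disjoint closed intervals $U_i\ni x_i$, and likewise $U_i'\ni y_i$, inside the column. Define three families of paths:

- $\mathcal R$ consists of the tuples with $\ell\le\omega_1\le\dots\le\omega_N\le H$, $\omega_i(0)\in U_i$ and $\omega_i(\sigma)\in U_i'$.
- $\mathcal A_k$ consists of the tuples with $\ell\le\omega_1\le\dots\le\omega_k\le3$ and all endpoints in $[1,2]$.
- $\mathcal B_k$ is defined as $\mathcal A_k$, without the lower barrier $\ell$.

A superscript $+$ means that a path $\omega_0$ is inserted before $\omega_1$ in the chain of inequalities, with $\omega_0(0)\in U_0$ and $\omega_0(\sigma)\le1$. We put $\mu(\mathcal A_0)=\mu(\mathcal B_0)=1$. The sets $\mathcal A_k$ and $\mathcal B_k$ have positive measure by Lemma 4.

*Step 1: two comparisons.* For $0\le k<N$, we claim that

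$$\mu(\mathcal R^+)\mu(\mathcal A_k)\le\mu(\mathcal R)\mu(\mathcal A_k^+),\qquad \mu(\mathcal A_k^+)\mu(\mathcal B_{k+1})\le\mu(\mathcal B_k^+)\mu(\mathcal A_{k+1}).\tag{19}$$

The first inequality is immediate for $k=0$. For $k\ge1$, freeze the paths $\omega_0,\omega_{k+1},\dots,\omega_N$ of $\mathcal R^+$, and compare $(\omega_1,\dots,\omega_k)$ with a tuple of $\mathcal A_k$. Their minimum has the endpoints required in $\mathcal R$ and lies between $\ell$ and $\omega_{k+1}$. Their maximum belongs to $\mathcal A_k$ and is at least $\omega_0$. Apply Lemma 3 with these two sets of conditions, and integrate over the frozen paths. The integral factorizes, because the first set does not involve $\omega_0$ and the second does not involve $\omega_{k+1},\dots,\omega_N$.

For the second inequality, compare a $(k+1)$-tuple of $\mathcal A_k^+$ with one of $\mathcal B_{k+1}$. Their minimum lies in $\mathcal B_k^+$ and their maximum in $\mathcal A_{k+1}$, so Lemma 3 applies directly.

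Put $\pi_k=\mu(\mathcal A_k)/\mu(\mathcal B_k)$. Since $\mu(\mathcal B_k^+)\le e^{\nu\sigma}|U_0|\mu(\mathcal B_k)$, the inequalities (19) give

$$\mu(\mathcal R^+)\le e^{\nu\sigma}|U_0|\,\mu(\mathcal R)\,\frac{\pi_{k+1}}{\pi_k}.$$

The geometric mean over $k=0,\dots,N-1$ telescopes to

$$\mu(\mathcal R^+)\le e^{\nu\sigma}|U_0|\,\mu(\mathcal R)\,\pi_N^{1/N}.\tag{20}$$

*Step 2: upper bound for $\mathcal A_N$.* Group $N$ ordered paths in $[0,3]$ into $n=\lfloor N/2\rfloor\ge N/3$ disjoint adjacent pairs. Their gaps $d_i$ satisfy $\sum d_i\le3$. The gaps evolve as independent martingales, with quadratic variation growing at rate at least $4$. By time change and the reflection principle, gap $i$ stays nonnegative for a time $\Delta$ with probability at most $d_i/(2\sqrt\Delta)$.

Take $\Delta=160/N^2$. By the arithmetic–geometric mean inequality, all the gaps stay nonnegative with probability at most $(3/(2n\sqrt\Delta))^n\le e^{-N/3}$. Applying the Markov property over $\lfloor\sigma/\Delta\rfloor$ steps yields

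$$\mu(\mathcal A_N)^{1/N}\le\exp\big(\nu\sigma+\tfrac13-N^2\sigma/480\big).\tag{21}$$

*Step 3: lower bound for $\mathcal B_N$.* Put $Z(t)=\sqrt{1+N\min\{t,\sigma-t\}}$. Consider the $N$ disjoint tubes with centers $2-(j-\frac12)Z/N$ and radius $Z/(2N)$. They fill $[1,2]$ at $t=0$ and at $t=\sigma$. Each has $\upsilon\le N/(2Z)$, so

$$\Gamma\le33\Lambda N^2/Z^2,\qquad \int_0^\sigma\Gamma\,dt\le66\Lambda N\log(1+N\sigma).$$

Apply Lemma 4 with $\delta=0$ and integrate over the starting points. This gives

$$\mu(\mathcal B_N)^{1/N}\ge e^{-\nu\sigma}(4N)^{-1}(1+N\sigma)^{-66\Lambda N}.\tag{22}$$

Since $66\Lambda\log(1+s)\le C'(\Lambda)+s/960$, the bounds (21) and (22) imply $\pi_N^{1/N}\le\exp(2\nu\sigma+CN-N^2\sigma/960)$.

*Step 4: return to determinants.* The difference of two paths, or of a path and a smooth boundary, has bounded drift and nondegenerate quadratic variation. It therefore changes sign immediately after its first zero. So the weak inequalities in $\mathcal R$ and $\mathcal R^+$ may be replaced by strict ones, up to null sets.

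By Lemma 2, $\mu(\mathcal R)$ is the integral of $\det_1[p]$ over the chosen intervals. Similarly, $\mu(\mathcal R^+)$ is at least the integral of $\det_0[p]$ over these intervals and over $y_0<\min U_1'$. Divide (20) by the product of the lengths of the intervals and shrink them to points. Continuity of $p$ gives (18). ∎

### 3.3 The Error System on One Window

Number the sampling intervals backward in time, $J_i=(s_{N-i},s_{N-i+1})$, and put

$$Y_i=-\int_{J_i}\beta\,e_x(H,t)\,dt,\qquad 1\le i\le N.$$

For $e=\hat u^\theta-u$, the Stefan condition (2) shows that $Y$ and $\mathcal G(\theta)$ are related by a fixed invertible matrix. In the next statement, $\|\cdot\|_1$ denotes total variation if $E(3\sigma)$ is only a measure.

**Proposition 1.** *Let $a,V$ be measurable and $\ell,H$ Lipschitz, with (16). The solution of (14) with bounded initial value $E_0$ has $Y=Y|_{\theta=0}+\mathsf G^\top\theta$, where $\mathsf G$ is invertible and $\|\mathsf G^{-1}\|\le K$. Moreover,*

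$$\|E(3\sigma)\|_1\le e^{2\nu\sigma}\varepsilon\,\|E_0\|_1+K|Y|.\tag{23}$$

*If $Y=0$ and $E_0\ge0$, then $E(3\sigma)\ge0$. The matrix $\mathsf G$ is continuous under convergence of $(a,V)$ in measure. The constant $K$ depends only on $N,\sigma,\Lambda,\nu$, on $\min D$, on the Lipschitz constants of $\ell,H$, and on the upper and lower bounds of $\beta$ in the window.*

*Proof.* In Steps 1–3, the coefficients and boundaries are smooth.

*Step 1: factorization.* Let $E_0\ge0$. Let $\chi_0$ be the value of $E(\cdot,\sigma)$ produced by $E_0$ alone, and $\chi_j$ the value produced by a unit pulse on $P_j$ alone. The function $e$ solves $e_t=ae_{xx}+(V+a_t/a)e$. Hence $a\chi_j$ is a Feynman–Kac expectation for the diffusion run backward from time $\sigma$. The initial segment and the intervals $P_1,\dots,P_N$ are in the order required by Lemma 2. Therefore, for increasing points $x_i$,

$$0\le{\det}_0[\chi_j(x_i)]\le\chi_0(x_0)\,{\det}_1[\chi_j(x_i)].\tag{24}$$

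The size of $a_t$ does not enter this inequality.

Fix a function $0\le\phi\le1$. For paths run on $[2\sigma,3\sigma]$, put

$$\varphi_0(y)=\mathbb E_y[W\phi(X_{3\sigma});\ \text{survival}],\qquad \varphi_i(y)=\mathbb E_y[W\beta(\zeta);\ \text{exit at }H\text{ during }J_i].$$

Lemma 2 gives

$$0\le{\det}_0[\varphi_j(y_i)]\le e^{\nu\sigma}{\det}_1[\varphi_j(y_i)].\tag{25}$$

Let $p$ be the transition density on $[\sigma,2\sigma]$, and set

$$\mathsf M_{ji}=\iint\chi_j(x)\,p(x,y)\,\varphi_i(y)\,dx\,dy,\qquad 0\le i,j\le N.$$

Then $Y_i=\mathsf M_{0i}+\sum_j\theta_j\mathsf M_{ji}$ and $\int E(3\sigma)\phi=\mathsf M_{00}+\sum_j\theta_j\mathsf M_{j0}$. Thus $\mathsf G$ is the block of $\mathsf M$ with indices $1,\dots,N$.

*Step 2: invertibility.* In this step, the constants $c,C>0$ have the dependence allowed for $K$. By (7), the response to a unit pulse is bounded in $L^2_tL^2_x$. Its $L_1$ norm is therefore at most $C$ at some time in $[\sigma,3\sigma/2]$, and afterwards by (17). So the entries of $\mathsf G$ are at most $C$. It remains to show that $\det\mathsf G\ge c$.

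In the coordinate $\eta$, take $N$ tubes of radius $1/(4N)$, defined as follows.

- Tube $j$ begins at the start of $P_j$. Its center is $1-1/(4N)$ during the first half of $P_j$, so that it touches the bottom.
- During the second half of $P_j$, its center moves linearly to $j/(2N)$. It rests there until $J_j$ begins.
- During $J_j$, its center moves linearly to $1+1/(4N)$, where the tube ends.

These tubes are disjoint. A path that stays in tube $j$ after time $\sigma$ exits at $H$ during $J_j$. Let $\psi_j$ be the function of Lemma 4 for tube $j$, with the largest allowed $\delta$. Put $\bar\varphi_j(x)=\int p(x,y)\varphi_j(y)\,dy$. For $x_j$ in tube $j$ at time $\sigma$, Lemmas 2 and 4 give

$${\det}_1[\bar\varphi_j(x_i)]\ge c\prod_j\psi_j(x_j,\sigma),\qquad {\det}_1[\chi_j(x_i)]\ge\prod_j\chi_j^*(x_j,\sigma).$$

The second bound comes from confining the backward paths to their tubes. Thus $\chi_j^*\ge0$ solves the PDE in (14) in tube $j$, with $a\chi_j^*=1$ where the tube touches the bottom, and with zero data elsewhere. Testing this equation with $\psi_j$ gives

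$$\frac d{dt}\int\chi_j^*\psi_j\,dx\ge-C\int\chi_j^*\psi_j\,dx+c\,\mathbf 1_{\{\text{first half of }P_j\}},$$

because $|\partial_x\psi_j|=2\delta/r\geq c$ at the edge. Hence $\int\chi_j^*\psi_j\,dx\ge c$ at time $\sigma$. The Cauchy–Binet formula, whose integrand here is nonnegative, now yields

$$\det\mathsf G=\int_{x_1<\dots<x_N}{\det}_1[\chi_j(x_i)]\,{\det}_1[\bar\varphi_j(x_i)]\,dx\ge c.$$

*Step 3: contraction.* Let $\theta^0$ be the vector for which $Y=0$. By the Schur complement formula, the corresponding solution has $\int E(3\sigma)\phi=\det\mathsf M/\det\mathsf G$. The Cauchy–Binet formula gives

$$\det\mathsf M=\iint{\det}_0[\chi_j(x_i)]\,{\det}_0[p(x_i,y_j)]\,{\det}_0[\varphi_j(y_i)]\,dx\,dy,$$

where the integral is over increasing tuples. The same formula with $\det_1$ gives $\det\mathsf G$. Insert (24) and (25), integrate in $y_0$ using Lemma 5, and then integrate in $x_0$ using (17). We obtain

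$$0\le\det\mathsf M\le e^{2\nu\sigma}\varepsilon\,\|E_0\|_1\det\mathsf G.$$

Since $\phi$ is arbitrary, this proves the sign statement, and it proves (23) when $Y=0$ and $E_0\ge0$. The vector $\theta^0$ is linear in $E_0$, so a general $E_0$ is handled by splitting it into its positive and negative parts. For general $\theta$ we have $\theta-\theta^0=\mathsf G^{-\top}Y$, and Step 2 gives the term $K|Y|$.

*Step 4: measurable coefficients.* Mollify $a,V,\ell,H$. All the constants above remain uniform, and the solutions converge by Lemma 1.

To pass to the limit in $Y$, we need $\int v\eta\,d\eta$ to converge at each sampling time $s$. Given convergence in $H^{-1}$, it suffices to rule out concentration of mass near $H(s)$. For $d>0$ and $\varrho=s+d^2-t$, direct differentiation shows that

$$\Psi=\varrho^{-1/(2\Lambda)}\exp\Big(-\frac{(x-H(s))^2}{4\Lambda\varrho}\Big)\quad\text{satisfies}\quad\Psi_t+a\Psi_{xx}\le0.$$

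Hence a path started at time $3\sigma/2$ lies within distance $d$ of $H(s)$ at time $s$ with probability at most $Cd^{1/\Lambda}$. Since $\|E(3\sigma/2)\|_1$ is uniformly bounded, the mass of $|E(s)|$ in this region is uniformly $O(d^{1/\Lambda})$.

So $Y$ and $\mathsf G$ converge, and (23) passes to the limit by lower semicontinuity. The sign statement also passes to the limit, because each approximate $E(3\sigma)$ is a nonnegative function plus a term of norm at most $K|Y|\to0$. Finally, the concentration bound persists for measurable coefficients, so the same argument proves the continuity of $\mathsf G$. ∎

### 3.4 Stability Analysis

*Proof of Theorem 1.* Suppose that $\hat u(\cdot,t_n)$ is bounded. By Lemma 1, each $\hat u^\theta$ exists and is bounded. The difference $\hat u^{\theta'}-\hat u^\theta$ solves (14) with zero initial value, pulses $\theta'-\theta$, and coefficients formed as in (15). Proposition 1 gives

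$$\mathcal G(\theta')-\mathcal G(\theta)=\mathsf A(\theta,\theta')(\theta'-\theta),\qquad \|\mathsf A(\theta,\theta')^{-1}\|\le K',\tag{26}$$

with $K'$ independent of $\theta$ and $\theta'$. By Lemma 1, the coefficients are continuous in measure as functions of $(\theta,\theta')$. Hence $\mathsf A$ is continuous, and $\mathcal G$ is $C^1$ with invertible derivative $\mathsf A(\theta,\theta)$. Its image is therefore open. By (26), $\mathcal G$ is injective and its image is closed. This proves (i), and the construction continues to the next window.

For the root of $\mathcal G$ we have $Y=0$. Apply (23), and then (17) on the last quarter of the window. The resulting factor is $e^{3\nu\sigma}\varepsilon$, which is at most (11) in the original units. This proves (ii).

For $C_1$ large enough, (12) implies $CN\le N^2\tau/(8000\tau_*)$ and $\lambda+2\nu\le N^2/(8000\tau_*)$. Thus $R\le e^{-\lambda\tau}$. Between corrections, (17) gives $\|E(t)\|_1\le e^{\nu\tau}\|E(t_n)\|_1$, and (13) follows.

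The uncorrected evolution preserves signs, and so does the correction by Proposition 1. This proves (iv). ∎

*Proof of Corollary 1.* In (a), each window contracts $\|E\|_1$ by the factor $e^{-1}$, and the growth inside a window is at most $e^{\nu t_{\rm f}}$.

For (b), extend $u$ by zero below the ice, and put $\tilde m(x,t,z)=m(x,t,u(x,t)+z)$. For $x<0$, take $\tilde m$ constant. By (3), $|m_u|\le CS$, so $\tilde m_t$ is bounded. On an interval without pulses, $e$ has zero boundary values and solves

$$\partial_t\int_0^e\tilde m\,dz=e_{xx}+\tilde g(x,t,e),\qquad |\tilde g|\le\nu m_0|e|.$$

The functional $\mathcal V=\int\!\int_0^e\tilde m\,z\,dz\,dx$ is equivalent to $\|e\|_2^2$. For the mollified problems, multiplication by $e$ gives $\dot{\mathcal V}\le-\|e_x\|_2^2+C\mathcal V$. No term in $\dot H$ appears, because $e$ vanishes on the boundary.

Combine this with (17) and Nash's inequality $\|e\|_2^6\le C\|e_x\|_2^2\|e\|_1^4$. For $0<t-s\le\tau$, we obtain

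$$\|e(t)\|_2\le C\|e(s)\|_2,\qquad \|e(t)\|_2\le C(t-s)^{-1/4}\|e(s)\|_1.$$

Both bounds pass to the limit by Lemma 1. The second, applied on the last quarter of the replay together with (23), gives $\|\tilde T(t_{n+1})\|_2\le Ce^{-\lambda t_{n+1}}\|\tilde T(0)\|_1$. The first covers the times between corrections. Since $\|\tilde T(0)\|_1\le\sqrt L\|\tilde T(0)\|_2$, the claim follows. ∎

## 4 Optimality of the Number of Samples

Both terms in (12) are necessary, already for pure ice. Take $S\equiv0$, $\ell\equiv0$ and a steady state with $H\equiv L$, so that $\nu=0$ and $\tau_*=\rho c_0L^2/k_0$. Let $N\ge1$, and allow arbitrary sampling times $0\le s_0<\dots<s_N\le\tau$. Call an initial error *invisible* if the uncorrected copy reproduces the samples, that is, if $\mathcal G(0)=0$.

**Theorem 2.** *There is a nonzero bounded invisible error whose uncorrected evolution satisfies*

$$\|e(\tau)\|_1\ge e^{-\pi^2(N+1)^2\tau/\tau_*}\|e(0)\|_1.$$

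*There is also an absolute constant $c_*>0$ such that, if $N\le c_*\tau_*/\tau$, some nonzero bounded invisible error satisfies $\|e(\tau)\|_1\ge\frac12\|e(0)\|_1$.*

Consider any estimator that leaves its prediction uncorrected when the prediction matches the samples. By Theorem 2, it can contract every error by a factor $e^{-\lambda\tau}<1/2$ in one window only if

$$N+1\ge\max\Big\{\frac{c_*\tau_*}\tau,\ \frac{\sqrt{\lambda\tau_*}}\pi\Big\}.$$

*Proof.* Normalize $L=\tau_*=1$. Invisibility consists of $N$ linear conditions, so some nonzero combination of $\sin j\pi x$, $1\le j\le N+1$, is invisible. By Bernstein's inequality, $\partial_{xx}$ has $L_1$ norm at most $\pi^2(N+1)^2$ on this space. The first claim follows from $e(0)=\exp(-\tau\partial_{xx})e(\tau)$.

For the second claim, define $F(d)\in\mathbb R^N$ by

$$F_i(d)=\int_{s_{i-1}}^{s_i}\frac{d}{\sqrt{4\pi t^3}}\,e^{-d^2/(4t)}\,dt.$$

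By the method of images, a unit point mass at distance $d$ from the bottom produces the outflows $\bar F(d)=\sum_{n\in\mathbb Z}F(d+2n)$. Put

$$d_j=\sqrt{j/(8N)}\quad(1\le j\le N),\qquad z=e^{-1/(32Nt)},\qquad z_*=e^{-1/(32N\tau)},\qquad k=8Nd^2.$$

Then $z\le z_*$, $e^{-d^2/(4t)}=z^k$ and $e^{-d_j^2/(4t)}=z^j$.

A continuous function whose integral against a positive weight vanishes on each sampling interval has at least $N$ zeros. Applied to polynomials in $z$ of degree below $N$, this shows that $F(d_1),\dots,F(d_N)$ form a basis of $\mathbb R^N$. It also shows that

$$F(d)=\sum_j\frac d{d_j}\,p_j\,F(d_j),$$

where the polynomial $\sum_jp_jz^{j-1}$ interpolates $z^{k-1}$ at $N$ points of $(0,z_*)$.

Let $|d|\ge1/2$, so that $k\ge2N$. A divided difference of $z^{k-1}$ of order $n<N$ is then at most $k^nz_*^{k/2}/n!$. In Newton's interpolation formula, it multiplies a polynomial whose coefficients have absolute sum at most $2^n$. Hence the coordinates of $F(d)$ in the basis have absolute sum at most

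$$\sqrt k\,e^{2k}z_*^{k/2}\le\big(e^3\sqrt{z_*}\big)^k.$$

Now sum over the images. The coordinates of $\bar F(1/2)$, and those of each $\bar F(d_j)-F(d_j)$, have absolute sum at most some $\delta$, where $\delta\to0$ as $N\tau\to0$, uniformly in $N$ and in the sampling times. A Neumann series gives

$$\bar F(1/2)=\sum_jb_j\bar F(d_j),\qquad \sum_j|b_j|\le\frac{\delta}{1-\delta}.$$

Thus a unit mass at $d=1/2$, minus the masses $b_j$ at $d_j$, is invisible. By continuity, we may replace the masses by narrow bumps and change the $b_j$ slightly to preserve invisibility. As $N\tau\to0$, the central bump keeps almost all its mass until time $\tau$, while $\sum_j|b_j|\to0$. This proves the second claim. ∎

## 5 Conclusion and Future Work

The thickness and the surface temperature suffice to estimate the temperature of saline sea ice from any initial guess, at any exponential rate or in any prescribed time. The estimate does not overshoot, and the number of matched samples has the optimal order.

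Several questions remain. The numerical constants in (11) are far from sharp, and we have not tested the observer in simulation. We have not determined how the gain $K$ of Remark 2 grows with $N$, which matters for noisy data. Finally, as in [3], the spatial domain of the observer is given by the exact, continuously measured thickness. An extension to purely sampled and noisy altimetry would need a copy of the plant with its own free boundary.

## References

[1] G. A. Maykut, N. Untersteiner. Some results from a time-dependent thermodynamic model of sea ice. *J. Geophys. Res.* 76 (1971).

[2] C. M. Bitz, W. H. Lipscomb. An energy-conserving thermodynamic model of sea ice. *J. Geophys. Res.* 104 (1999).

[3] S. Koga, M. Krstic. Arctic sea ice state estimation from thermodynamic PDE model. arXiv:1901.10678.

[4] S. Koga, M. Krstic. State estimation of the Stefan PDE: a tutorial on design and applications to polar ice and batteries. arXiv:2111.11617.

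[5] J.-M. Coron, H.-M. Nguyen. Null controllability and finite time stabilization for the heat equations with variable coefficients in space in one dimension via backstepping approach. *Arch. Ration. Mech. Anal.* 225 (2017).

[6] M. C. Belhadjoudja, K. A. Morris. Region of attraction of a backstepping observer for the quasilinear heat equation. arXiv:2604.25815.

[7] M. C. Belhadjoudja, K. A. Morris. Global $L^1$ exponential observer for the quasilinear diffusion equation. arXiv:2610.06546.

[8] S. S. Rodrigues. Semiglobal oblique projection exponential dynamical observers for nonautonomous semilinear parabolic-like equations. arXiv:2011.05222.

[9] T. T. Le, L. H. Nguyen. A convergent numerical method to recover the initial condition of nonlinear parabolic equations from lateral Cauchy data. arXiv:1910.05584.

[10] P. E. Moraal, J. W. Grizzle. Observer design for nonlinear systems with discrete-time measurements. *IEEE Trans. Automat. Control* 40 (1995).

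[11] S. Karlin, J. McGregor. Coincidence probabilities. *Pacific J. Math.* 9 (1959).

[12] S. Fomin. Loop-erased walks and total positivity. *Trans. Amer. Math. Soc.* 353 (2001).

[13] R. Ahlswede, D. E. Daykin. An inequality for the weights of two families of sets, their unions and intersections. *Z. Wahrsch. Verw. Gebiete* 43 (1978).

[14] S. Karlin, Y. Rinott. Classes of orderings of measures and related correlation inequalities I. *J. Multivariate Anal.* 10 (1980).

[15] X. Zhu. Observability from measurable sets for one-dimensional heat equations with bounded spacetime potentials. arXiv:2610.05704.

[16] I. Corwin, A. Hammond. Brownian Gibbs property for Airy line ensembles. *Invent. Math.* 195 (2014).

[17] R. E. Showalter. *Monotone Operators in Banach Space and Nonlinear Partial Differential Equations.* AMS, 1997.

[18] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva. *Linear and Quasi-linear Equations of Parabolic Type.* AMS, 1968.
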